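\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{xcolor}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\traj}{traj}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\perim}{perim}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title{Triangular-Grid Billiards and Interlacing Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light bouncing inside a polygon $P$ in the triangular grid traces out some number $\cyc(P)$ of closed trajectories. We give short, self-contained proofs of the sharp inequalities
\[\area(P)\geq 6\cyc(P)-6\quad\text{and}\quad\perim(P)\geq 4\cyc(P)-2\]
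and of the fact that trees of unit hexagons are the only equality cases of the first. The results on area are due to Defant and Jiradilok, and the bound on perimeter is Zhu's strengthening of another of their theorems. We cut each cycle of the billiards permutation into a fan of signed triangles, and we use an angle count to show that two trajectories can meet only if their fans contain interlacing triangles of opposite signs. This yields a refinement of the perimeter bound: the billiards permutation has at least $2\cyc(P)-1$ excedances and at least $2\cyc(P)-1$ anti-excedances.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Triangular-Grid Billiards}
Tile the plane with equilateral triangles of side length $1$, one family of grid lines being horizontal. The triangles are called \dfn{cells}, and their sides are called \dfn{panes}. A \dfn{grid polygon} is a closed region $P$ bounded by a simple closed curve made of panes. Its \dfn{area} $\area(P)$ is its number of cells, and its \dfn{perimeter} $\perim(P)$ is its number of boundary panes.

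Put $n=\perim(P)$ and $[n]=\{1,\ldots,n\}$, and let $z_1,\ldots,z_n$ be the midpoints of the boundary panes in clockwise order. Light is allowed to travel in three directions, which make angles of $60^\circ$, $180^\circ$, and $300^\circ$ with the positive $x$-axis. At each $z_i$, exactly one of these directions points into $P$. The \dfn{beam} leaving $z_i$ is the directed segment that follows this direction until it first meets the boundary again, which happens at some $z_{\pi(i)}$. Exactly one beam arrives at each midpoint, so $\pi=\pi_P$ is a permutation of $[n]$. It is the \dfn{billiards permutation} introduced by Defant and Jiradilok \cite{DJ}. The beams belonging to a cycle $c$ of $\pi$ form a closed curve $\traj(c)$, called its \dfn{trajectory}, and $\cyc(P)$ denotes the number of cycles. No two of the allowed directions are opposite, so every cycle has size at least $3$. Figure~\ref{fig:example} shows an example.

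\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x={(1.3cm,0cm)},y={(0.65cm,1.126cm)},baseline=(current bounding box.center)]
\begin{scope}
\clip (0,3)--(2,3)--(4,1)--(4,0)--(2,0)--(0,2)--cycle;
\foreach \k in {0,...,5}{
\draw[gray!40] (\k,0)--(\k,3);
\draw[gray!40] (0,\k)--(4,\k);
\draw[gray!40] (\k,0)--(0,\k);}
\end{scope}
\draw[very thick] (0,3)--(2,3)--(4,1)--(4,0)--(2,0)--(0,2)--cycle;
\draw[thick,red] (0.5,3)--(3.5,0)--(3.5,1.5)--(0.5,1.5)--cycle;
\draw[thick,blue] (1.5,3)--(4,0.5)--(1.5,0.5)--cycle;
\draw[thick,green!55!black] (2.5,2.5)--(0,2.5)--(2.5,0)--cycle;
\node[above] at (0.5,3) {$z_1$};
\node[above] at (1.5,3) {$z_2$};
\node[right] at (2.5,2.5) {$z_3$};
\node[right] at (3.5,1.5) {$z_4$};
\node[right] at (4,0.5) {$z_5$};
\node[below] at (3.5,0) {$z_6$};
\node[below] at (2.5,0) {$z_7$};
\node[left] at (1.5,0.5) {$z_8$};
\node[left] at (0.5,1.5) {$z_9$};
\node[left] at (0,2.5) {$z_{10}$};
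\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[baseline=(current bounding box.center)]
\foreach \k in {1,...,10}{
\coordinate (v\k) at ({144-36*\k}:1.8);
\node at ({144-36*\k}:2.1) {$\k$};}
\fill[red!20] (v1)--(v6)--(v4)--cycle;
\draw[gray] (0,0) circle (1.8);
\draw[thick,red] (v1)--(v6)--(v4)--(v9)--cycle;
\draw[thick,red,dashed] (v1)--(v4);
\draw[thick,blue] (v2)--(v5)--(v8)--cycle;
\end{tikzpicture}
\end{center}
\caption{On the left is a grid polygon, taken from \cite{Zhu}, whose billiards permutation is $(1\,6\,4\,9)(2\,5\,8)(3\,10\,7)$. On the right, in the language of Section~\ref{sec:triangles}, the red cycle is cut into the fan triangles $(1\,6\,4)$ and $(1\,4\,9)$. The shaded negative triangle $(1\,6\,4)$ interlaces the positive triangle $(2\,5\,8)$.}\label{fig:example}
\end{figure}

Our purpose is to give simple proofs of the following bounds.

\begin{theorem}[{\cite[Theorem~1.1]{DJ}}]\label{thm:area}
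Every grid polygon $P$ satisfies $\area(P)\geq 6\cyc(P)-6$.
\end{theorem}

\begin{theorem}[\cite{Zhu}]\label{thm:perim}
Every grid polygon $P$ satisfies $\perim(P)\geq 4\cyc(P)-2$.
\end{theorem}

Theorem~\ref{thm:perim} was conjectured by Defant and Jiradilok. Since $\cyc(P)\geq 1$, it implies their bound $\perim(P)\geq\frac72\cyc(P)-\frac32$ \cite[Theorem~1.2]{DJ}.

A \dfn{unit hexagon} is the union of the six cells around a grid point. A \dfn{tree of unit hexagons} is a grid polygon that can be built from one unit hexagon by repeatedly adding a unit hexagon whose intersection with the current polygon is a single pane.

\begin{theorem}[{\cite[Theorem~1.3]{DJ}}]\label{thm:equality}
Equality holds in Theorem~\ref{thm:area} exactly when $P$ is a tree of unit hexagons.
\end{theorem}

An \dfn{excedance} of $\pi$ is an index $i$ with $\pi(i)>i$, and an \dfn{anti-excedance} is an index $i$ with $\pi(i)<i$. We obtain Theorem~\ref{thm:perim} by adding the two halves of the next statement, which we have not seen in the literature.

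\begin{theorem}\label{thm:exc}
For every grid polygon $P$, the permutation $\pi_P$ has at least $2\cyc(P)-1$ excedances and at least $2\cyc(P)-1$ anti-excedances.
\end{theorem}

The main technical result of \cite{DJ} concerns \dfn{triangular trajectories}, those that come from $3$-cycles. We do not need it, but our method proves it in a few lines.

\begin{theorem}[{\cite[Theorem~1.5]{DJ}}]\label{thm:triangular}
The trajectory of an $m$-cycle of $\pi_P$ meets at most $m-2$ triangular trajectories other than itself.
\end{theorem}

\subsection{Plabic Graphs}
The planar dual of a grid polygon $P$, with vertices colored according to whether the cells point up or down, is a plabic graph in the sense of Postnikov \cite{Postnikov}. It has $\area(P)$ internal vertices and $\perim(P)$ marked boundary points, and its trip permutation is $\pi_P$. In \cite[Sections~1.2--1.3]{DJ}, these graphs are identified with the connected reduced plabic graphs of essential dimension $2$, a notion due to Lam and Postnikov \cite{LamPostnikov}. Under this dictionary, which plays no role in our proofs, Theorems~\ref{thm:area} and~\ref{thm:perim} read as follows.

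\begin{corollary}
If the plabic graph of a grid polygon has $v$ internal vertices, $n$ marked boundary points, and $c$ cycles in its trip permutation, then $v\geq 6c-6$ and $n\geq 4c-2$.
\end{corollary}

\subsection{Earlier Proofs and Related Ideas}
Defant and Jiradilok \cite{DJ} prove Theorem~\ref{thm:triangular} by studying the regions between a trajectory and the boundary. They then reach their bounds through a reduction to primitive polygons and several case analyses. The closest precedent for our argument is Zhu's proof of Theorem~\ref{thm:perim} \cite{Zhu}. Zhu deletes a cycle, reassembles the remaining cycles into a new billiard table, and controls the components of that table. The new table can overlap itself, so this requires a theory of generalized grid polygons and a surgery on their horizontal strips. We borrow the plan of deleting a cycle and counting components, but we only delete a vertex from a graph. The polygon is never rebuilt, and there are no exceptional shapes to check.

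Several of our tools are classical. The boundary turning angle, which is also used in \cite{DJ}, enters Lemma~\ref{lem:angle} in the manner of Hopf's treatment of chords of a plane curve \cite{Hopf}. The pairing in Section~\ref{sec:triangles} is, up to sign, twice a linking number in a book embedding of a complete graph. Formula~\eqref{eq:triangles} is the familiar rule for when two triangles are linked in such an embedding (compare \cite{ConwayGordon,Otsuki}). Links arising from permutations and plabic graphs are studied by Galashin and Lam \cite{GalashinLam}. Finally, Lemma~\ref{lem:windows} is the standard way of counting the boundary components of a ribbon graph one edge at a time; see \cite{Hemmer} for a graph-theoretic count of trajectories in the square grid. No result from these sources is assumed. We use only Euler's formula, the exterior angle sum of a simple polygon, and the Jordan curve theorem.

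\subsection{Outline}
Section~\ref{sec:triangles} shows that intersecting trajectories give rise to interlacing triangles and deduces Theorem~\ref{thm:triangular}. Section~\ref{sec:area} proves Theorems~\ref{thm:exc} and~\ref{thm:perim} and then derives Theorems~\ref{thm:area} and~\ref{thm:equality}. Section~\ref{sec:conclusion} raises two questions.

\section{Interlacing Triangles}\label{sec:triangles}

Fix a grid polygon $P$, and picture the elements of $[n]$ in clockwise order on a circle. An \dfn{arrow} is an ordered pair $e=(i,j)$ of distinct elements of $[n]$, and its \dfn{sign} $\sgn(e)$ is the sign of $j-i$. Two arrows \dfn{cross} if their four entries are distinct and alternate around the circle. Define
\[\langle e,f\rangle=\begin{cases}\sgn(e)\sgn(f)&\text{if $e$ and $f$ cross,}\\0&\text{otherwise.}\end{cases}\]
Reversing either arrow negates this number. The arrows of a cyclic sequence $(i_1\,i_2\cdots i_m)$ are $(i_1,i_2),\ldots,(i_{m-1},i_m),(i_m,i_1)$. We extend $\langle\cdot,\cdot\rangle$ to cyclic sequences by summing over their arrows.

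We identify the beam leaving $z_i$ with the arrow $(i,\pi(i))$. Every beam is a straight segment that cuts $P$ into two parts. Hence, two beams from different cycles meet if and only if they cross as arrows, and in that case they meet transversally at one interior point of $P$. The following lemma contains the geometry that we need.

\begin{lemma}\label{lem:angle}
If $c$ and $d$ are distinct cycles of $\pi$ whose trajectories meet, then $\langle c,d\rangle<0$.
\end{lemma}

\begin{proof}
Let $e$ be a beam whose smaller entry is $i$. Walk clockwise along the boundary of $P$ from $z_1$ to $z_i$, and then turn right onto the segment $e$ (ignoring its direction). Let $\theta(e)$ be the total angle through which you have turned, with right turns counted positively.

Suppose $e$ and $f$ are crossing beams with smaller entries $i$ and $k$, where $i<k$. Let $o$ be their common point, and let $\omega(e,f)=\omega(f,e)$ be the angle $\angle z_ioz_k$. Go along the boundary from $z_i$ to $z_k$, then along $f$ to $o$, and then along $e$ back to $z_i$. This traverses a simple polygon clockwise. Its exterior angle at $o$ is $180^\circ-\omega(e,f)$, and its other exterior angles add up to $\theta(f)-\theta(e)+180^\circ$. The total is $360^\circ$, so
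\[\theta(f)-\theta(e)=\omega(e,f).\]
If $\langle e,f\rangle=1$, then the two beams both start or both end at $z_i$ and $z_k$. The allowed directions are $120^\circ$ apart, so $\omega(e,f)=120^\circ$. If $\langle e,f\rangle=-1$, then one beam starts and the other ends at these points, so $\omega(e,f)=60^\circ$.

For any two crossing beams, put $\varepsilon(e,f)=1$ if $f$ passes from the left of $e$ to its right, and put $\varepsilon(e,f)=-1$ otherwise. Note that $\varepsilon(f,e)=-\varepsilon(e,f)$. In the situation of the previous paragraph, we have $\varepsilon(e,f)=\langle e,f\rangle$. Indeed, when both beams are positive, $f$ starts at $z_k$, which is on the left of $e$; and reversing either arrow negates both sides. Therefore,
\begin{equation}\label{eq:angle}
\varepsilon(e,f)\bigl(\theta(f)-\theta(e)\bigr)=\langle e,f\rangle\,\omega(e,f).
\end{equation}
Both sides of \eqref{eq:angle} are symmetric in $e$ and $f$, so it holds whichever of $i$ and $k$ is smaller.

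Now sum \eqref{eq:angle} over all crossing pairs with $e$ in $c$ and $f$ in $d$. A closed trajectory crosses a beam of another trajectory equally often in the two directions. Thus, $\sum_f\varepsilon(e,f)=0$ for each $e$, and $\sum_e\varepsilon(e,f)=0$ for each $f$, so the left-hand side sums to $0$. Writing $N_\pm$ for the number of pairs with $\langle e,f\rangle=\pm1$, we obtain $120N_+-60N_-=0$. Consequently, $\langle c,d\rangle=N_+-N_-=-\frac13(N_++N_-)<0$.
\end{proof}

From now on, a \dfn{triangle} is a cyclic sequence $\tau$ of three distinct elements of $[n]$; it need not be drawn inside $P$. If its entries are $x<y<z$, then we set $\sgn(\tau)=1$ when $\tau=(x\,y\,z)$ and $\sgn(\tau)=-1$ when $\tau=(x\,z\,y)$. The other elements of $[n]$ fall into the three \dfn{arcs}
\[X=\{i:x<i<y\},\qquad Y=\{i:y<i<z\},\qquad Z=\{i:i<x\text{ or }i>z\}.\]
A cyclic sequence \dfn{straddles} $\tau$ if it has an entry in each arc. Two triangles \dfn{interlace} if their six entries are distinct and alternate around the circle. This happens precisely when one straddles the other, and then each straddles the other.

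Write a cycle of $\pi$ as $c=(i_1\,i_2\cdots i_m)$ with $i_1$ as its smallest entry. The \dfn{fan triangles} of $c$ are the $m-2$ triangles $(i_1\,i_k\,i_{k+1})$ with $2\leq k\leq m-1$. Since $i_1$ is smallest, the sign of $(i_1\,i_k\,i_{k+1})$ is the sign of the beam $(i_k,i_{k+1})$.

\begin{proposition}\label{prop:interlace}
If $c$ and $d$ are distinct cycles of $\pi$ whose trajectories meet, then some fan triangle of $c$ interlaces a fan triangle of $d$ of the opposite sign.
\end{proposition}

\begin{proof}
The arrows of the fan triangles of a cycle are the arrows of the cycle itself together with pairs of mutually reverse arrows. Hence, $\langle c,d\rangle=\sum\langle\tau,\sigma\rangle$, where $\tau$ and $\sigma$ range over the fan triangles of $c$ and $d$, respectively. By Lemma~\ref{lem:angle}, some term of this sum is negative. It therefore suffices to show that triangles $\tau$ and $\sigma$ with no common entry satisfy
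\begin{equation}\label{eq:triangles}
\langle\tau,\sigma\rangle=\begin{cases}2\sgn(\tau)\sgn(\sigma)&\text{if $\tau$ and $\sigma$ interlace,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Reversing a triangle negates both sides, so we may assume both are positive. Let $\tau=(x\,y\,z)$ have arcs $X,Y,Z$ as above, and let $f$ be an arrow of $\sigma$. If $f$ stays within one arc, it crosses no arrow of $\tau$. If $f$ joins $Z$ to another arc, it crosses the negative arrow $(z,x)$ and one positive arrow, so $\langle\tau,f\rangle=0$. If $f$ joins $X$ and $Y$, it crosses the two positive arrows, so $\langle\tau,f\rangle=2\sgn(f)$. Thus, $\frac12\langle\tau,\sigma\rangle$ is the number of steps of $\sigma$ from $X$ to $Y$ minus the number from $Y$ to $X$. This is $0$ if the closed walk $\sigma$ misses one of the arcs. Otherwise, $\sigma$ visits $X,Y,Z$ in this cyclic order, and the difference is $1$.
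\end{proof}

\begin{lemma}\label{lem:straddle}
If two cycles of $\pi$ straddle the same triangle, then their trajectories meet.
\end{lemma}

\begin{proof}
Let $c$ and $d$ be distinct cycles that straddle $\tau$. Choose one entry of $c$ in each arc of $\tau$. These entries cut the circle into three new arcs, each of which is disjoint from one of the arcs of $\tau$. So no single new arc contains all of $d$, and some two entries of $d$ alternate with two entries of $c$. Paths in the disc $P$ that join alternating pairs of boundary points must meet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangular}]
Let $c$ be an $m$-cycle. A $3$-cycle is its own unique fan triangle. By Proposition~\ref{prop:interlace}, each $3$-cycle $d\neq c$ whose trajectory meets $\traj(c)$ interlaces one of the $m-2$ fan triangles of $c$ and has the opposite sign. If two such $3$-cycles used the same fan triangle, they would have equal signs, and their trajectories would meet by Lemma~\ref{lem:straddle}. This would contradict Proposition~\ref{prop:interlace}.
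\end{proof}

\section{Perimeters and Areas}\label{sec:area}

Each cell of $P$ contains three directed segments, one in each allowed direction, that join the midpoints of its sides and form a closed loop. Call them \dfn{steps}. Every step lies on exactly one beam, as we see by extending it in both directions, and every beam is a union of steps. The loops in two cells that share a pane touch each other, so the union of all trajectories is connected. It follows that the graph $\Gamma$ on the cycles of $\pi$, in which two cycles are adjacent when their trajectories meet, is connected.

\begin{proof}[Proof of Theorems~\ref{thm:exc} and~\ref{thm:perim}]
Fix a sign $s\in\{1,-1\}$, and let $t(c)$ be the number of fan triangles of $c$ of sign $s$. For adjacent vertices $c$ and $d$ of $\Gamma$, write $c\to d$ if $d$ straddles a fan triangle of $c$ of sign $s$. In the interlacing pair supplied by Proposition~\ref{prop:interlace}, one triangle has sign $s$. So every edge of $\Gamma$ receives at least one direction. We claim that
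\begin{equation}\label{eq:claim}
\sum_{c\in U}t(c)\geq|U|-1
\end{equation}
for every nonempty set $U$ of cycles that induces a connected subgraph of $\Gamma$.

We use induction on $|U|$. Choose $c\in U$ so that the set of vertices reachable from $c$ by directed paths in $U$ (including $c$ itself) is as large as possible. Let $U_1,\ldots,U_r$ be the connected components of $U\setminus\{c\}$, where $r=0$ if $|U|=1$. Each $U_j$ contains a neighbor $d$ of $c$, and $d$ is reachable from $c$. This is clear if $c\to d$. If instead $d\to c$, then it holds because otherwise more vertices would be reachable from $d$ than from $c$. A shortest directed path in $U$ from $c$ to $d$ never returns to $c$, so it lies in $U_j$ after its first edge. Hence, $c\to d_j$ for some $d_j\in U_j$.

The trajectories of $d_1,\ldots,d_r$ are pairwise disjoint, so Lemma~\ref{lem:straddle} shows that no two of these cycles straddle the same fan triangle of $c$. Thus, $t(c)\geq r$. By induction, the sum in \eqref{eq:claim} is at least $r+\sum_{j=1}^r(|U_j|-1)=|U|-1$, which proves the claim.

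The beam leaving the smallest entry of a cycle $c$ is positive, and the beam arriving there is negative. The remaining beams of $c$ correspond to its fan triangles, with matching signs. So $c$ has exactly $t(c)+1$ beams of sign $s$. Applying \eqref{eq:claim} to all of $\Gamma$, we find that there are at least $2\cyc(P)-1$ beams of sign $s$. This is Theorem~\ref{thm:exc}. Since there are $\perim(P)$ beams in all, Theorem~\ref{thm:perim} follows.
\end{proof}

We now pass from perimeter to area. Let $I(P)$ and $E(P)$ be the numbers of interior grid points and interior panes of $P$. Euler's formula gives $E(P)=\area(P)+I(P)-1$, and counting sides of cells gives $3\area(P)=2E(P)+\perim(P)$. Together, these yield Pick's formula
\begin{equation}\label{eq:pick}
\area(P)=2I(P)+\perim(P)-2.
\end{equation}

\begin{lemma}\label{lem:windows}
If $H\subseteq P$ are grid polygons, then $I(P)-\cyc(P)\geq I(H)-\cyc(H)$. In particular, $I(P)\geq\cyc(P)-1$.
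\end{lemma}

\begin{proof}
Declare some interior panes of $P$ to be \dfn{open}, and treat every other pane as a two-sided mirror. This defines a permutation of the steps of $P$. A step ending on an open pane is followed by its straight continuation in the next cell, and any other step is followed by the next step of the loop in its own cell. When all interior panes are open, the orbits are the trajectories of $P$. Opening one pane exchanges the successors of the two steps that end on it, so it multiplies the permutation by a transposition. It therefore merges two orbits if these steps lie in different orbits, and it splits one orbit into two otherwise.

Begin with only the interior panes of $H$ open. There are $\cyc(H)$ orbits in $H$ and one in each cell outside $H$. Attach the outside cells one at a time, each by opening one pane that it shares with $H$ or with a previously attached cell. Each of these openings merges two orbits, so we are left with $\cyc(H)$ orbits. The number of interior panes that remain to be opened is
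\[E(P)-E(H)-\bigl(\area(P)-\area(H)\bigr)=I(P)-I(H).\]
Each adds at most one orbit, so $\cyc(P)\leq\cyc(H)+I(P)-I(H)$. For the last assertion, take $H$ to be a single cell.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:area} and~\ref{thm:equality}]
By \eqref{eq:pick}, Lemma~\ref{lem:windows}, and Theorem~\ref{thm:perim},
\[\area(P)\geq 2(\cyc(P)-1)+(4\cyc(P)-2)-2=6\cyc(P)-6.\]

Suppose equality holds. Then $I(P)=\cyc(P)-1$, and so $\area(P)=6I(P)$. If two interior grid points were adjacent, the unit hexagons centered at them would form a grid polygon $H\subseteq P$ with $I(H)=2$ and $\perim(H)=8$. Cycles have size at least $3$, so $\cyc(H)\leq 2$, and Lemma~\ref{lem:windows} would give $I(P)\geq\cyc(P)$. Hence, no two interior grid points are adjacent.

It follows that the $I(P)$ unit hexagons centered at the interior grid points have no cells in common and that all of their vertices lie on the boundary of $P$. Because $\area(P)=6I(P)$, they fill $P$. The panes shared by two hexagons are therefore diagonals of $P$ that dissect it into these hexagons. Whenever diagonals dissect a polygon into two or more pieces, some piece is cut off by a single diagonal. Removing such pieces one at a time and then reversing the order exhibits $P$ as a tree of unit hexagons.

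Conversely, let $P$ be a tree of $k$ unit hexagons. A unit hexagon has two trajectories, so there are $2k$ orbits when the open panes are the interior panes of the hexagons. Open the other $k-1$ interior panes in the order in which the hexagons were added. Each opening merges two orbits, so $\cyc(P)=k+1$ and $\area(P)=6k=6\cyc(P)-6$.
\end{proof}

\section{Reflections and Questions}\label{sec:conclusion}

\subsection{Equality for the Perimeter}
A tree of $k$ unit hexagons has perimeter $4k+2$ and has $k+1$ trajectories, so it attains equality in Theorem~\ref{thm:perim} and in both halves of Theorem~\ref{thm:exc}. Zhu \cite{Zhu} characterizes equality in Theorem~\ref{thm:perim} for polygons that no single pane cuts in two; we have not reproved that characterization. Which polygons attain equality in just one half of Theorem~\ref{thm:exc}?

\subsection{Regions with Holes}
Defant and Jiradilok ask for versions of their theorems for regions with holes. Our argument depends on having a single boundary circle, both to define interlacing and to ensure that each beam separates the table. Is there a substitute for Proposition~\ref{prop:interlace} when the boundary has several components?

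\end{document}
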